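\documentclass[a4paper]{article}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[authoryear]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\1}{\mathbf 1}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\Sl}{\mathcal S}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Necessary and sufficient conditions for uniform central limit theorems for the Grenander estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every non-increasing density of finite entropy we characterise the bounded classes of functions over which the Grenander estimator satisfies the uniform central limit theorem. The class has to be pregaussian, its members have to be constant where the density is, and the bias has to be negligible. For densities with negative derivative and H\"older smoothness $3/2$ the theorem holds over every bounded pregaussian class, in particular over every bounded Donsker class. The exponent $3/2$ cannot be lowered. For H\"older balls we obtain a characterisation without any assumption on the density. The proofs rest on an approximation in total variation by isotonic regression in white noise and on an exact formula for the bias in that model.
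\end{abstract}

\section{Introduction}

Under a shape constraint a density can often be estimated by maximum likelihood without any tuning parameter. The estimator defines a probability measure, and one would like this measure to estimate integrals as well as the empirical measure does. We study this question for the estimator $\hat p_n$ of a non-increasing density $p_0$ due to \citet{Gr}. If $\hat P_n$ and $P_0$ are the associated measures and $G_{P_0}$ is the $P_0$-Brownian bridge, we ask for which classes of functions $\F$
\begin{equation}\label{uclt}
\sqrt n(\hat P_n-P_0)\to^d G_{P_0}\quad\text{in }\ell^\infty(\F).
\end{equation}

\citet{So}, building on Chapter~7 of \citet{GN16}, proved \eqref{uclt} for certain classes of functions of bounded variation and for H\"older balls of order $s>1/2$. He assumes that $p_0$ is bounded, has bounded support and is bounded away from zero there. For H\"older balls he also needs a strict curvature condition. We replace these particular classes by arbitrary bounded ones, and the sufficient conditions by necessary and sufficient ones. For smooth densities with negative derivative no regularity at all is needed of the functions in $\F$.

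The study of \eqref{uclt} for indicators of intervals goes back to \citet{KW}, whose rate was extended to unbounded supports by \citet{Fa}. \citet{BF} found the weak limit of the estimated distribution function for every non-increasing density, which by partial integration covers balls of functions of bounded variation. \citet{Ja} treated single linear functionals, also under misspecification, and \citet{MS} treated smooth integrated functionals without support or positivity conditions. In these two papers the weight function has bounded variation on the curved parts of $p_0$. We are not aware of an earlier result that covers $\hat P_n(A)$ for a general Borel set $A$.

For kernel estimators and other linear smoothers it is known that \eqref{uclt} can hold for pregaussian classes that are not Donsker, see \citet{GN08} and \citet{RW}. The Grenander estimator is nonlinear and we argue differently. We couple it with a projection of white noise, whose linear functionals are sub-Gaussian, and apply Talagrand's comparison theorem. Strong approximations were used for the $L^p$-error of the estimator by \citet{GHL} and \citet{Du}. Gaussian concentration was applied to convexly constrained least squares by \citet{Ch}.

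What remains is the bias. For isotonic regression with a $\beta$-H\"older signal, $1\le\beta\le2$, \citet{DSBR} showed that it is of order $n^{-\beta/3}$ up to logarithms, improving on \citet{BDS}. They asked whether this extends to the Grenander estimator. We obtain such an extension in $L^1$. The absence of a logarithm at $\beta=3/2$ allows us to settle the critical case.

Section~\ref{sec:main} states the results and Section~\ref{sec:disc} discusses them. Section~\ref{sec:gauss} introduces the Gaussian model and computes its bias. In Section~\ref{sec:bounds} we bound the estimator and construct the coupling. The main results are proved in Section~\ref{sec:proofs}.

\section{Main results}\label{sec:main}

Let $X_1,\dots,X_n$ be i.i.d.\ with a left-continuous non-increasing density $p_0$ on $(0,\infty)$, law $P_0$ and distribution function $F_0$. Let $S_0=(0,\alpha)$, $\alpha\le\infty$, be the interior of the support. A \emph{flat interval} is a maximal open subinterval of $S_0$ on which $p_0$ is constant. We write $P_n$ and $F_n$ for the empirical measure and distribution function. The least concave majorant of $F_n$ is $\hat F_n$, and $\hat p_n$ is its left derivative. The measure $E\hat P_n$ has density $E\hat p_n$.

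For a signed measure $\nu$ put $\|\nu\|_\F=\sup_{f\in\F}|\nu f|$. Convergence in distribution is understood as in \citet{VW}. A class $\F$ of Borel functions is \emph{pregaussian} if the centred Gaussian process $G_{P_0}$ with covariance $P_0(fg)-P_0fP_0g$ has a tight version in $\ell^\infty(\F)$. This is part of the assertion \eqref{uclt}. Every Donsker class is pregaussian. We say that $p_0$ has \emph{finite entropy} if $P_0|\log p_0|<\infty$.

\begin{theorem}\label{thm:char}
Suppose $p_0$ has finite entropy and let $\F$ be uniformly bounded. Then \eqref{uclt} holds if and only if
\begin{itemize}
\item[(i)] $\F$ is pregaussian,
\item[(ii)] every $f\in\F$ is almost everywhere constant on each flat interval, and
\item[(iii)] $\sqrt n\,\|E\hat P_n-P_0\|_\F\to0$.
\end{itemize}
Conditions (i) and (ii) alone are necessary and sufficient for
\[
\sqrt n(\hat P_n-E\hat P_n)\to^dG_{P_0}\quad\text{in }\ell^\infty(\F).
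\]
If $\F$ is Donsker and (ii) and (iii) hold, then $\|\hat P_n-P_n\|_\F=o_P(n^{-1/2})$.
\end{theorem}

For smooth densities only (i) remains. Let $Q:(0,1)\to S_0$ be the inverse of $F_0$ and put
\[
h=\log p_0\circ Q .
\]
We use the following condition, which allows unbounded densities, unbounded supports and finitely many jumps.
\begin{itemize}
\item[(S)] There are a finite set $\mathcal T\subset[0,1]$ containing $0$ and $1$ and a constant $L$ such that $h$ is differentiable with $h'<0$ off $\mathcal T$ and, with $d(t)=\operatorname{dist}(t,\mathcal T)>0$,
\[
\Big|\log\frac{h'(u)}{h'(t)}\Big|\le L\Big(\frac{|u-t|}{d(t)}\Big)^{1/2}\qquad\text{for }|u-t|\le d(t)/2 .
\]
\end{itemize}
Let $C^s$ be the usual H\"older space of bounded functions. For $1<\beta\le2$ let $\mathcal P^\beta$ be the set of densities with $\alpha<\infty$ that belong to $C^\beta([0,\alpha])$ and satisfy $p_0>0$ and $p_0'<0$ on $[0,\alpha]$. Since $h'=(p_0'/p_0^2)\circ Q$, such densities have $h\in C^\beta([0,1])$, and those in $\mathcal P^{3/2}$ satisfy (S).

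\begin{theorem}\label{thm:smooth}
a) Suppose $p_0$ has finite entropy and satisfies (S). Then \eqref{uclt} holds for a uniformly bounded class $\F$ if and only if $\F$ is pregaussian.

b) If $p_0\in\mathcal P^{3/2}$, the same is true for all classes with an envelope in $L^q(P_0)$ for some $q>2$.
\end{theorem}

Below $3/2$ the missing smoothness has to be supplied by the class.

\begin{theorem}\label{thm:trade}
Let $1<\beta<3/2$ and $0<s<1$.

a) If $\beta+s>3/2$, then \eqref{uclt} holds for every $p_0\in\mathcal P^\beta$ and every pregaussian subset $\F$ of a ball in $C^s([0,\infty))$.

b) If $\beta+s\le3/2$, there are $p_0\in\mathcal P^\beta$ and $f\in C^s([0,\infty))$ such that \eqref{uclt} fails for $\F=\{f\}$.
\end{theorem}

The next theorem concerns the two types of classes in \citet{So}. It does not require finite entropy.

\begin{theorem}\label{thm:holder}
Let $p_0$ be any non-increasing density.

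a) For the unit ball $\F$ of $C^s([0,\infty))$, \eqref{uclt} holds if and only if $s>1/2$, $\int\sqrt{p_0}<\infty$ and there is no flat interval. In this case $E\|\hat P_n-P_n\|_\F=o(n^{-1/2})$.

b) Let $\mathcal B$ consist of all $f$ with $|f(x)-f(y)|\le|p_0(x)-p_0(y)|$ for $x,y\in S_0$. If $p_0$ is bounded, then $E\|\hat P_n-P_n\|_{\mathcal B}\le C\|p_0\|_\infty n^{-2/3}$ with a universal constant $C$.
\end{theorem}

Finally, neither of the two moment exponents above can be lowered.

\begin{proposition}\label{prop:sharp}
a) For each $0<r<1$ there are a density with $P_0|\log p_0|^r<\infty$ satisfying (S) and a class of indicator functions satisfying (i)--(iii) for which \eqref{uclt} fails.

b) For each $p_0\in\mathcal P^{3/2}$ there is $f\in L^2(P_0)$ such that $\sqrt n(\hat P_n-P_0)f$ is not tight.
\end{proposition}

\section{Discussion and applications}\label{sec:disc}

Theorem~\ref{thm:holder}a) contains Theorem~2 of \citet{So}. It removes the upper and lower bounds on $p_0$, and it replaces bounded support and strict curvature by conditions that are necessary. The conditions $s>1/2$ and $\int\sqrt{p_0}<\infty$ are those under which the ball is Donsker, cf.\ \citet{GZ} and \citet{Va}. Theorem~\ref{thm:holder}b) gives the rate of Theorem~1 of \citet{So} in expectation, assuming only that $p_0$ is bounded.

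Condition (S) holds whenever $h'<0$ and $|h''|\le C|h'|/d$ off $\mathcal T$. For the exponential and Pareto densities and the strictly decreasing densities proportional to $x^{a-1}$ or $(1-x)^{a-1}$ on $(0,1)$, the function $h$ is an affine function of $\log t$ or $\log(1-t)$, so Theorem~\ref{thm:smooth}a) applies. In all these cases
\[
\sqrt n\big(\hat P_n(A)-P_0(A)\big)\to^dN\big(0,P_0(A)-P_0(A)^2\big)\quad\text{for every Borel set }A .
\]
Moreover, $\hat P_n$ is asymptotically equivalent to $P_n$ over every bounded Donsker class. The plug-in property of \citet{BR} is thus not tied to smooth functionals. The estimator can even outperform $P_n$. The class in Proposition~\ref{prop:sharp}a) is pregaussian but not Donsker, and the quantile transformation carries it to any $P_0$. For the densities of Theorem~\ref{thm:smooth}a) the limit theorem over this class holds for $\hat P_n$ and fails for $P_n$.

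The proof of Theorem~\ref{thm:trade} also gives, for $p_0\in\mathcal P^\beta$ and $1<\beta\le2$,
\begin{equation}\label{biasrate}
\|E\hat p_n-p_0\|_1=O\big(n^{-\beta/3}+n^{-2/3}\log^2n\big).
\end{equation}
This is an $L^1$-answer to the question of \citet{DSBR}. We do not claim that the logarithmic factor is needed.

Some questions are left open. Our conditions for (iii) are sharp on the H\"older scale, but we do not describe all densities for which (iii) holds. Unbounded classes are treated only in Theorem~\ref{thm:smooth}b). The exponent $2$ in that result appears for flat densities in \citet{Ja}, who also identifies limits of single functionals when (ii) fails.

\section{The Gaussian model and its bias}\label{sec:gauss}

For an upper semicontinuous function $Y$ on an interval let $\M Y$ be its least concave majorant and $\Sl Y$ the left derivative of $\M Y$. Points where $\M Y=Y$ are \emph{contact points}, and $\M Y$ is affine between them. We use the classical formula \citep[see][]{RWD}
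\begin{equation}\label{minmax}
\Sl Y(t)=\inf_{u<t}\sup_{v\ge t}\frac{Y(v)-Y(u)}{v-u}.
\end{equation}
Norms of random variables are written $\|\cdot\|_{q,P}$, and $c,C$ are positive constants that may change from line to line.

On the quantile scale put
\[
D_n(t)=F_n(Q(t))-t,\qquad \hat g_n=(\hat p_n/p_0)\circ Q-1 .
\]
Then $D_n$ is a centred uniform empirical distribution function, and $(\hat P_n-P_0)f=\int_0^1(f\circ Q)\hat g_n$. Finite entropy means that the non-increasing function $h$ is integrable. In that case let $H(t)=\int_0^th$, let $B$ be a Brownian bridge and define
\[
\tilde g_n=\Sl(H+n^{-1/2}B)-h,\qquad \mu_n=E\tilde g_n,\qquad Z_n(\varphi)=\sqrt n\int_0^1\varphi\,\tilde g_n .
\]
Thus $\tilde g_n$ is the error of isotonic regression with signal $h$. We shall see in Proposition~\ref{prop:couple} that it approximates $\hat g_n$. The advantage of these coordinates is that the noise is homogeneous.

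Let $w$ be one of $D_n$, $n^{-1/2}B$ and $n^{-1/2}W$, where $W$ is a Brownian motion. For $a<t<b$ put
\[
R_a^+(t)=\sup_{v\ge t}\frac{|w(v)-w(a)|}{v-a},\qquad R_b^-(t)=\sup_{u\le t}\frac{|w(b)-w(u)|}{b-u}.
\]
The difference quotients of $w$ are martingales as $v$ decreases and as $u$ increases. Doob's inequality gives
\begin{equation}\label{doob}
\|R_a^+(t)\|_{2,P}\le\frac2{\sqrt{n(t-a)}},\qquad \|R_b^-(t)\|_{2,P}\le\frac2{\sqrt{n(b-t)}} .
\end{equation}
In the Gaussian cases the same holds for all moments, with other constants. If $h$ oscillates by at most $\omega$ on $(a,b)$, then choosing $u=a$ or $v=b$ in \eqref{minmax} gives $|\Sl(H+w)(t)-h(t)|\le\omega+R_a^+(t)+R_b^-(t)$. For Gaussian $w$ and $q\ge1$ we obtain
\begin{equation}\label{gpoint}
\|\Sl(H+w)(t)-h(t)\|_{q,P}\le\omega+C_q\big(n\min(t-a,b-t)\big)^{-1/2}.
\end{equation}

Write $B(\varphi)=\int\varphi\,dB$, $\sigma^2(\varphi)=\Var B(\varphi)$ and $Z_n^\circ=Z_n-EZ_n$.

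\begin{lemma}\label{lem:sub}
For bounded $\varphi$ and $y>0$,
\begin{gather}
\Pr(|Z_n^\circ(\varphi)|>y)\le2\exp\big(-y^2/(2\sigma^2(\varphi))\big),\label{subg}\\
\Var Z_n(\varphi)+\Var\big(Z_n(\varphi)-B(\varphi)\big)\le\sigma^2(\varphi).\label{var}
\end{gather}
\end{lemma}

\begin{proof}
Let $Y$ be continuous on $[0,1]$, $k\in L^2$, $K(t)=\int_0^tk$ and $\delta=\Sl(Y+K)-\Sl Y$. If $Y$ is smooth, $\Sl Y$ and $\Sl(Y+K)$ are the $L^2$-projections of $Y'$ and $Y'+k$ onto the convex cone of non-increasing functions. Hence $\|\delta\|_2^2\le\langle\delta,k\rangle$, that is,
\[
\|2\delta-k\|_2\le\|k\|_2 .
\]
This extends to continuous $Y$ by uniform approximation and Fatou's lemma, since the slopes converge almost everywhere. In particular $\|\delta\|_2\le\|k\|_2$. If $\int k=0$, then $\int\delta=0$.

So both $Z_n(\varphi)$ and $2Z_n(\varphi)-B(\varphi)$ are Lipschitz functionals of $B$ in the Cameron--Martin directions, with constant $\sigma(\varphi)$. Such functionals have variance at most $\sigma^2(\varphi)$ and satisfy the tail bound \eqref{subg}, by the Gaussian Poincar\'e and concentration inequalities \citep[Chapters~4 and~5]{Bo}. Now \eqref{var} follows from
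$2\Var Z_n+2\Var(Z_n-B)=\Var(2Z_n-B)+\Var B$.
\end{proof}

To compute the bias we pass to the whole line. Let $h^*\in C^1(\mathbb R)$ satisfy $\kappa/A\le-h^{*\prime}\le A\kappa$ for some $\kappa,A>0$, and let $H^*$ be a primitive of $h^*$. With a two-sided Brownian motion $W$ put
\[
Y^*=H^*+n^{-1/2}W,\qquad\mu_n^*=E\Sl Y^*-h^*,\qquad\ell=(n\kappa^2)^{-1/3},
\]
so that $\kappa\ell=(n\ell)^{-1/2}$. Let $t-U_t$ and $t+V_t$ be the contact points of $Y^*$ closest to $t$ in $(-\infty,t]$ and $[t,\infty)$. The error of linear interpolation is
\[
\Delta_{u,v}y(t)=\frac{v\,y(t-u)+u\,y(t+v)}{u+v}-y(t),
\]
read as zero if $uv=0$. For $y\in C^2$ it equals $uv\,y''(x)/2$ for some $x\in[t-u,t+v]$.

Part b) of the next lemma says that the bias is exactly the expected interpolation error. Differentiating an expected maximum and using stationary increments is a device employed by \citet{Pi} for locations of maxima.

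\begin{lemma}\label{lem:bias}
The following hold with constants depending only on $A$ and $q\ge1$.

a) $\|U_t+V_t\|_{q,P}\le C\ell$ and $E\,U_tV_t\ge c\ell^2$.

b) For all $t$ and $z$,
\[
\mu_n^*(t)=E\,\Delta_{U_t,V_t}h^*(t),\qquad\Big|\int_t^{t+z}\mu_n^*\Big|\le C\ell^2\|h^{*\prime}(\cdot+z)-h^{*\prime}\|_\infty .
\]

c) If $h=h^*$ on $(t-d,t+d)\subset(0,1)$, then $|\mu_n(t)-\mu_n^*(t)|\le C(nd)^{-1/2}\min(1,\ell/d)$.
\end{lemma}

\begin{proof}
a) By \eqref{gpoint} on $(t-\ell,t+\ell)$, the error $g^*=\Sl Y^*-h^*$ satisfies $\|g^*(t)\|_{q,P}\le C\kappa\ell$ for every $t$. If $[t-y\ell,t)$ or $[t,t+y\ell]$ contains no contact point, then $\Sl Y^*$ takes the same value at both ends of that interval. The two values of $g^*$ then differ by at least $\kappa y\ell/A$. This has probability at most $C_qy^{-q}$ for every $q$, which proves the upper bound.

For the lower bound write
\[
\frac{Y^*(t+x\ell)-Y^*(t)-h^*(t)x\ell}{\kappa\ell^2}=\bar W(x)-r(x),
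\]
where $\bar W$ is a two-sided Brownian motion and $0\le r\le A/2$ on $[-1,1]$. The event that both $\bar W(1)$ and $\bar W(-1)$ exceed $A/2+\max_{|x|\le1/2}\bar W(x)$ has a positive probability depending only on $A$. On this event $U_t,V_t\ge\ell/2$.

b) Let $b(t)=E(\M Y^*-Y^*)(t)$, which is finite because of the parabolic drift. The function $b+H^*=E\M Y^*$ is concave, and by monotone convergence the left derivative of $b$ is $\mu_n^*$. With $U=U_t$ and $V=V_t$,
\[
(\M Y^*-Y^*)(t)=\Delta_{U,V}H^*(t)+n^{-1/2}\Delta_{U,V}W(t).
\]
The process $Y^z=H^*+n^{-1/2}W(\cdot-z)$ has the law of $Y^*$ up to an additive random constant. Since a concave majorant lies above every chord,
\[
(\M Y^z-Y^z)(t+z)\ge\Delta_{U,V}H^*(t+z)+n^{-1/2}\Delta_{U,V}W(t).
\]
Subtracting and taking expectations gives, for all real $z$,
\begin{equation}\label{shift}
b(t+z)-b(t)\ge E\big[\Delta_{U,V}H^*(t+z)-\Delta_{U,V}H^*(t)\big].
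\end{equation}
By a) and dominated convergence the right side has derivative $E\Delta_{U,V}h^*(t)$ at $z=0$. Hence $b'(t+)\ge E\Delta_{U,V}h^*(t)\ge b'(t-)$, and concavity of $b+H^*$ forces equality. The right side of \eqref{shift} is at least $-\frac12E[UV]\,\|h^{*\prime}(\cdot+z)-h^{*\prime}\|_\infty$. Exchanging $t$ and $t+z$ gives the second claim.

c) For $d\le2\ell$ we have $\kappa d\le C(nd)^{-1/2}$, and \eqref{gpoint} bounds both terms. Let $d>2\ell$. Replacing $B(t)=W(t)-tW(1)$ by $W(t)$ adds a centred constant to $\tilde g_n$ and leaves $\mu_n$ unchanged. The two processes then agree on $(t-d,t+d)$ up to a constant.

The argument in a) applies to both. Outside an event of probability $C(\ell/d)^3$, each of them has contact points in $[t-d/2,t)$ and in $[t,t+d/2]$. In that case both slopes at $t$ equal the slope of the majorant taken over $[t-d/2,t+d/2]$. Both errors are at most $C\kappa\ell$ in $\|\cdot\|_{2,P}$. The Cauchy--Schwarz inequality bounds the difference of the means by $C\kappa\ell(\ell/d)^{3/2}=C(nd)^{-1/2}\ell/d$.
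\end{proof}

\section{Bounding the estimator and \boldmath$L^1$-approximation}\label{sec:bounds}

We first collect bounds that hold for every non-increasing density. Local bounds of a similar kind underlie the risk analysis of \citet{Bi}.

\begin{lemma}\label{lem:est}
a) For every interval $J$ we have $\|\hat P_n(J)-P_0(J)\|_{2,P}\le8\sqrt{P_0(J)/n}$.

b) If $h$ oscillates by at most $\omega\le1$ on $(a,b)$ and $a<t<b$, then
\[
\|\hat g_n(t)\|_{2,P}\le C\omega+C\big(n\min(t-a,b-t)\big)^{-1/2}.
\]

c) The limit $\lim_n\sqrt n\,E(\hat F_n-F_0)(x)$ exists. It is positive if $x$ lies in a flat interval and zero otherwise.
\end{lemma}

\begin{proof}
a) We may assume $J=(x_1,x_2]\subset S_0$. Put $a=F_0(x_1)$ and $b=F_0(x_2)$. Let $\Gamma$ be the least concave majorant of $t\mapsto F_n(Q(t))-F_n(x_1)$ on $[a,1]$. It is non-decreasing, so $\Gamma\circ F_0$ is concave. The inequality
\[
\hat F_n(x)-\hat F_n(x_1)\le\Gamma(F_0(x)),\qquad x\ge x_1,
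\]
holds at $x_1$ and at the contact points of $F_n$. It holds in between because the left side is affine there. By \eqref{minmax} we have $\Gamma'\le1+R_a^+$ with $w=D_n$. Hence $\hat P_n(J)-P_0(J)\le\int_a^bR_a^+$.

In the same way $\hat F_n(x)-\hat F_n(x_2)\le\tilde\Gamma(F_0(x))$ for $x\le x_2$, where $\tilde\Gamma$ is the least concave majorant of $F_n\circ Q-F_n(x_2)$ on $[0,b]$. Since $\tilde\Gamma'\ge1-R_b^-$, we get $\hat P_n(J)-P_0(J)\ge-\int_a^bR_b^-$. Now integrate \eqref{doob}.

b) Apply \eqref{minmax} to $F_n$ with $u=Q(a)$ or $v=Q(b)$. Since $p_0$ is non-increasing,
\[
e^{-\omega}(1-R_b^-(t))_+\le1+\hat g_n(t)\le e^\omega(1+R_a^+(t)),
\]
and \eqref{doob} gives the claim.

c) The case $x\ge\alpha$ is trivial. For $x\in S_0$, Proposition~2.1 and Theorem~2.1 of \citet{BF} state that $\sqrt n(\hat F_n-F_0)(x)$ converges in distribution. The limit is $B(F_0(x))$ unless $x$ lies in a flat interval. In that case it is the value at $x$ of the least concave majorant of $B\circ F_0$ over the interval. This value dominates both $B(F_0(x))$ and the chord, which are distinct centred variables, so its mean is positive. The means converge by a).
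\end{proof}

For an interval $I\subset(0,1)$ let $L_I=\log(e+n|I|)$, and let $K_I$ be the number of jumps of $\hat p_n$ in $Q(I)$.

\begin{lemma}\label{lem:jumps}
If $h$ oscillates by at most $\omega\le1$ on the interior of $I$ and $n|I|\omega^2\le A$, then $\|K_I\|_{2,P}\le C_AL_I$.
\end{lemma}

\begin{proof}
Condition on the number $m$ of observations in $Q(I)$. Restrict $F_n$ to the interval from the left end of $Q(I)$ to the last of these observations. Then $K_I$ is at most the number $N$ of affine pieces of the least concave majorant of this restriction.

If the $m$ observations were uniform on $Q(I)$, their spacings would be exchangeable. By the theorem of \citet{SA}, $N$ would then be distributed as a sum of independent Bernoulli variables with means $1,1/2,\dots,1/m$, so that $EN^4\le C\log^4(e+m)$. The true conditional law has a density with respect to the uniform one whose second moment is at most $(1+4\omega^2)^m$. By the Cauchy--Schwarz inequality,
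\[
E[K_I^2\mid m]\le C\log^2(e+m)\,e^{2m\omega^2}.
\]
As $m$ is binomial with mean $n|I|$, we have $E\log^4(e+m)\le CL_I^4$ and $Ee^{4m\omega^2}\le e^{CA}$. A second application of the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

We use two forms of the approximation of \citet{KMT}. A Brownian bridge can be coupled with $D_n$ so that $\|D_n-n^{-1/2}B\|_\infty$ is at most $Cn^{-1}\log(e+n)$ in $\|\cdot\|_{2,P}$. A Brownian motion can be coupled with a unit-rate Poisson process $N$ so that $\sup_{t\le T}|N(t)-t-W(t)|$ is at most $C\log(e+T)$ in $\|\cdot\|_{2,P}$.

\begin{proposition}\label{prop:couple}
Suppose $p_0$ has finite entropy. For each $n$ the sample and $B$ can be constructed on one probability space such that, with $\xi_n=D_n-n^{-1/2}B$,
\[
E\|\hat g_n-\tilde g_n\|_1+E\|\xi_n\|_\infty=o(n^{-1/2}).
\]
If $h$ is bounded, the right side can be replaced by $O(n^{-2/3}\log^2n)$.
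\end{proposition}

\begin{proof}
\emph{Step 1: a partition.} For $j\ge0$ the shell $\{2^j\le1+|h|<2^{j+1}\}$ consists of at most two intervals, of total length $\pi_j$ say. Since $h$ is integrable, $e_j=2^j\pi_j\to0$. Put
\[
y_j=2^j/\sqrt n,\qquad m_j=\big\lceil\sqrt n\,y_j^{1/3}\big\rceil .
\]
Cut the shell into at most $Cm_j$ intervals, called cells, of length at most $\pi_j/m_j$, such that $h$ oscillates by at most $\omega_I=2^j/m_j$ on the interior of each cell $I$. Then
\[
n|I|\omega_I^2\le C,\qquad\omega_I\le y_j^{2/3},\qquad n|I|\le Cy_j^{-4/3}.
\]
Fix $0<\eta<1$. The shells with $y_j\le\eta$ form an interval, the \emph{core}. Its complement consists of at most two intervals, the \emph{tails}. Let $\mathcal I$ consist of the cells of the core and the tails. Then
\begin{equation}\label{Lambda}
\Lambda:=\sum_{I\in\mathcal I}L_I^2\le C\sqrt n\sum_{y_j\le\eta}y_j^{1/3}\log^2(e/y_j)+2\log^2(e+n)\le C\eta^{1/4}\sqrt n+2\log^2(e+n).
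\end{equation}

The tails have length $\sum_{y_j>\eta}2^{-j}e_j=o(n^{-1/2})$. By Lemma~\ref{lem:est}a) it follows that $E\int_{\rm tails}|\hat g_n|=o(n^{-1/2})$. By \eqref{gpoint}, $E\int_I|\tilde g_n|\le C\sqrt{|I|/n}$ for every cell. Hence
\[
E\int_{\rm tails}|\tilde g_n|\le C\sum_{y_j>\eta}\sqrt{m_j\pi_j/n}\le\frac C{\sqrt n}\sum_{y_j>\eta}e_j^{1/2}y_j^{-1/3}=o(n^{-1/2}).
\]

\emph{Step 2: a pathwise comparison.} The functions
\[
\hat h_n=h+\log(1+\hat g_n),\qquad\tilde h_n=h+\tilde g_n
\]
are left-continuous and non-increasing, and $\hat h_n=\log\hat p_n\circ Q$ is a step function with values in $[-\infty,\infty)$. So $\mathcal A=\{\hat h_n>\tilde h_n\}$ is a finite union of maximal intervals $(u,v]$, and each $v$ is a jump of $\hat h_n$. Each $u$ is a contact point of $H+n^{-1/2}B$. Indeed, otherwise $\tilde h_n$ would be constant near $u$, and $u$ would belong to $\mathcal A$.

Now $\int_0^t\hat g_n\ge D_n(t)$ with equality at $t=v$, and $\int_0^t\tilde g_n\ge n^{-1/2}B(t)$ with equality at $t=u$. Therefore
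\[
\int_u^v(\hat g_n-\tilde g_n)\le\xi_n(v)-\xi_n(u).
\]
The integrand is positive, because $\hat g_n\ge\log(1+\hat g_n)>\tilde g_n$ on $\mathcal A$. Consider the intervals $(u,v]$ that meet the core. At most $K_I+1$ of them meet a cell $I$ of the core, and at most one meets each tail.

Off $\mathcal A$ we have $\log(1+\hat g_n)\le\tilde g_n$. Let $\rho(y)=\min(y^2,|y|)$. If $\hat g_n\ge0$, then $\hat g_n-\tilde g_n\le\hat g_n-\log(1+\hat g_n)\le\rho(\hat g_n)$. If $\tilde g_n<\hat g_n<0$, then $\hat g_n-\tilde g_n\le e^{\tilde g_n}-1-\tilde g_n\le\rho(\tilde g_n)$.

Both $\hat g_n$ and $\tilde g_n$ integrate to zero, so $\|\hat g_n-\tilde g_n\|_1=2\int(\hat g_n-\tilde g_n)_+$. Reading $K_I$ as zero for the tails, we conclude that
\[
\tfrac12\|\hat g_n-\tilde g_n\|_1\le\sum_{I\in\mathcal I}(K_I+1)\osc_I\xi_n+\int_{\rm core}\big(\rho(\hat g_n)+\rho(\tilde g_n)\big)+\int_{\rm tails}\big(|\hat g_n|+|\tilde g_n|\big).
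\]
Also $\|\xi_n\|_\infty\le\sum_{I\in\mathcal I}\osc_I\xi_n$.

For any random variable, $E\rho(X)\le\rho(\|X\|_{2,P})$. By \eqref{gpoint} and Lemma~\ref{lem:est}b), a cell $I$ of the core contributes in expectation at most
\[
C|I|\omega_I^2+C\int_0^{|I|}\rho\big((nz)^{-1/2}\big)\,dz\le CL_I/n
\]
to the integral over the core. With Lemma~\ref{lem:jumps} and Step~1 we obtain, for any coupling,
\begin{equation}\label{anycoupling}
E\|\hat g_n-\tilde g_n\|_1+E\|\xi_n\|_\infty\le C\sum_{I\in\mathcal I}L_I\Big(\|\osc_I\xi_n\|_{2,P}+\frac1n\Big)+o(n^{-1/2}).
\end{equation}
If $h$ is bounded and $n$ is large, there are $O(n^{1/3})$ cells and no tails, so the last term is absent. The coupling of $D_n$ with a Brownian bridge then proves the second assertion.

\emph{Step 3: a coupling adapted to the partition.} Apply the Poisson coupling independently on each $I\in\mathcal I$. This gives a Poisson process $N$ of rate $n$ and a Brownian motion $W$ on $[0,1]$ such that $\zeta(t)=N(t)-nt-\sqrt nW(t)$ satisfies $\|\osc_I\zeta\|_{2,P}\le CL_I$. The increments of $\zeta$ over the $I\in\mathcal I$ are independent and centred, so $\|\zeta(1)\|_{2,P}\le C\Lambda^{1/2}$.

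List the points of $N$ in random order and continue the list with independent uniform variables. The resulting sequence $\tau_1,\tau_2,\dots$ is i.i.d.\ uniform and independent of $N(1)$. Put $X_i=Q(\tau_i)$ and $B(t)=W(t)-tW(1)$. Then
\[
n\xi_n(t)=\zeta(t)-t\zeta(1)+\chi(t),
\]
where $\pm\chi(t)$ is the sum of $\1\{\tau_i\le t\}-t$ over the $|N(1)-n|$ indices between $N(1)$ and $n$.

For $t\ge a$ any path satisfies $|w(t)-w(a)|\le\int_a^tR_a^+$. So \eqref{doob}, applied conditionally on $N(1)$, and $E|N(1)-n|\le\sqrt n$ give $\|\osc_I\chi\|_{2,P}\le Cn^{1/4}|I|^{1/2}$. By the Cauchy--Schwarz inequality the sum in \eqref{anycoupling} is at most
\[
\frac Cn\sum_{I\in\mathcal I}L_I\big(L_I+|I|\Lambda^{1/2}+n^{1/4}|I|^{1/2}\big)\le\frac Cn\big(\Lambda+n^{1/4}\Lambda^{1/2}\big).
\]
By \eqref{Lambda} this is at most $(C\eta^{1/8}+o(1))n^{-1/2}$, with $C$ independent of $\eta$. It remains to let $\eta=\eta_n$ tend to zero sufficiently slowly.
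\end{proof}

\section{Assembling the proofs}\label{sec:proofs}

We identify $f$ with $\varphi=f\circ Q$, so that $G_{P_0}(f)=B(\varphi)$ and flat intervals become intervals on which $h$ is constant. Suprema of $Z_n$ and $\hat P_n$ over the classes considered may be restricted to countable subclasses that are dense in $L^1(P_0)$. One more lemma identifies the finite-dimensional limits.

\begin{lemma}\label{lem:flat}
Suppose $p_0$ has finite entropy and $\varphi$ is bounded. Then $\Var(Z_n(\varphi)-B(\varphi))\to0$ if and only if $\varphi$ is almost everywhere constant on each flat interval.
\end{lemma}

\begin{proof}
Let $\varphi=\1_{(0,t]}$ with $t$ in no flat interval. Then
\[
0\le Z_n(\varphi)-B(\varphi)=\M(\sqrt nH+B)(t)-(\sqrt nH+B)(t)\le2\|B\|_\infty .
\]
The mean tends to zero by Lemma~\ref{lem:est}c) and Proposition~\ref{prop:couple}, hence so does the variance. These indicators include those of the sets $\{h>c\}$, up to null sets. Their span is therefore $L^2$-dense in the measurable functions of $h$, which are the functions constant on each flat interval. Sufficiency follows from \eqref{var}.

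Conversely, suppose the variance tends to zero, and let $(a,b)$ be flat. Let $K\le0$ be Lipschitz and vanish outside $(a,b)$. Put $Y=\sqrt nH+B$ and $\delta=\Sl(Y+K)-\Sl Y$. We claim that $E\|\delta\|_1\le C$ uniformly in $n$ and $K$.

On $(a,b)$, take $u=a$ or $v=b$ in \eqref{minmax} and use $K\le0=K(a)=K(b)$. This shows that both slopes lie between $\sqrt nh-R_b^-$ and $\sqrt nh+R_a^+$, where now $w=B$. So $E\int_a^b|\delta|\le C$ by \eqref{doob}. On $(0,a)$, \eqref{minmax} gives $\delta\le0$, whence
\[
\int_0^a|\delta|=\M Y(a)-\M(Y+K)(a)\le\M Y(a)-Y(a)\le2\|B\|_\infty .
\]
The interval $(b,1)$ is symmetric, and the claim follows.

Regard $\Psi_n=Z_n(\varphi)-B(\varphi)$ as a functional of the path $B$. The law of $B+K$ has a square integrable density with respect to that of $B$, and $\Var\Psi_n\to0$. Therefore
\[
E\int\varphi\,\delta-\int\varphi K'=E\Psi_n(B+K)-E\Psi_n(B)\to0 .
\]
Thus $|\int\varphi K'|\le C\|\varphi\|_\infty$ for all such $K$, and by scaling $\int\varphi K'=0$. Taking tent functions for $K$ shows that $\varphi$ is almost everywhere constant on $(a,b)$.
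\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
By Proposition~\ref{prop:couple},
\begin{equation}\label{transfer}
E\sup_{f\in\F}\big|\sqrt n(\hat P_n-P_0)f-Z_n(\varphi)\big|\to0 .
\end{equation}
So we may replace the two processes in the theorem by $Z_n$ and $Z_n^\circ$, and (iii) by $\|EZ_n\|_\F\to0$.

We use the comparison theorem of \citet{Ta}, see also \citet[Chapter~12]{LT}. It states that if $G$ is a centred Gaussian process on a countable set and
\[
\Pr(|X_s-X_t|>y)\le2\exp\big(-y^2/(2E(G_s-G_t)^2)\big)\quad\text{for all }s,t,y,
\]
then $E\sup|X_s-X_t|\le CE\sup|G_s-G_t|$ with a universal constant $C$. Assume (i) and let $\F_\delta=\{\varphi-\psi:\varphi,\psi\in\F,\ \sigma(\varphi-\psi)<\delta\}$. By linearity and \eqref{subg},
\[
\sup_nE\|Z_n^\circ\|_{\F_\delta}\le CE\|G_{P_0}\|_{\F_\delta}\to0\qquad(\delta\to0).
\]
As $\F$ is totally bounded for $\sigma$, the sequence $Z_n^\circ$ is asymptotically tight. Under (ii), Lemma~\ref{lem:flat} gives $Z_n^\circ(\varphi)-B(\varphi)\to0$ in probability for each $\varphi\in\F$. Hence $Z_n^\circ\to^dG_{P_0}$, and adding (iii) gives \eqref{uclt}.

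Conversely, suppose $Z_n^\circ$ or $Z_n$ converges to $G_{P_0}$, so that (i) holds. In the second case $EZ_n(\varphi)$ is bounded, because $Z_n^\circ(\varphi)$ is tight. In both cases \eqref{subg} then makes the squares uniformly integrable, so $\Var Z_n(\varphi)\to\sigma^2(\varphi)$. Now \eqref{var} and Lemma~\ref{lem:flat} give (ii). In the second case we also have $EZ_n(\varphi)\to0$ for each $\varphi$. Moreover $EZ_n=Z_n-Z_n^\circ$ is asymptotically equicontinuous on the totally bounded set $\F$. This gives (iii).

For the last assertion, $\sqrt n(P_n-P_0)f-B(\varphi)\to0$ in probability for step functions $\varphi$, since $\sqrt n\|\xi_n\|_\infty\to0$ in probability. By approximation in $L^2$ this holds for all $\varphi$. So $\sqrt n(\hat P_n-P_n)$ tends to zero in probability at each $f\in\F$. It is asymptotically equicontinuous if $\F$ is Donsker, and the claim follows.
\end{proof}

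If $|h^{*\prime}(u)-h^{*\prime}(v)|\le M|u-v|^\gamma$ with $0<\gamma\le1$, then $|\Delta_{u,v}h^*|\le M(u+v)^{1+\gamma}$. Lemma~\ref{lem:bias} therefore gives
\begin{equation}\label{holderbias}
\|\mu_n^*\|_\infty\le CM\ell^{1+\gamma},\qquad\Big|\int_t^{t+z}\mu_n^*\Big|\le CM\ell^2|z|^\gamma .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
a) There is no flat interval, so we only have to derive (iii) from (i). Fix $t\notin\mathcal T$ and put $d=d(t)/5$ and $\kappa=|h'(t)|$. Let $h^*\in C^1(\mathbb R)$ agree with $h$ on $[t-d,t+d]$ and be affine on either side. By (S) we may take $A=e^L$, $\gamma=1/2$ and $M=C\kappa d^{-1/2}$. Since $\kappa\ell^{3/2}=n^{-1/2}$, \eqref{holderbias} and Lemma~\ref{lem:bias}c) yield
\begin{equation}\label{dom}
\sqrt n\,|\mu_n(t)|\le C\,d(t)^{-1/2}\qquad\text{for all $n$ and all }t\notin\mathcal T .
\end{equation}
By Lemma~\ref{lem:est}c) and Proposition~\ref{prop:couple}, $\sqrt n\int\varphi\mu_n\to0$ for every step function $\varphi$. A bounded pregaussian class is totally bounded in $L^2$, and hence in $L^1(d(t)^{-1/2}dt)$. Step functions are dense in the latter space. So \eqref{dom} gives $\sqrt n\sup_\F|\int\varphi\mu_n|\to0$, which is (iii).

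b) Here $\mathcal T=\{0,1\}$ and $h$ is Lipschitz. Apply \eqref{gpoint} and Lemma~\ref{lem:est}b) on the interval of radius $\min(d(t),n^{-1/3})$ around $t$. For large $n$ this gives
\[
E|\hat g_n(t)|+E|\tilde g_n(t)|\le Cn^{-1/3}+C(nd(t))^{-1/2}.
\]
Let $\Phi\in L^q(0,1)$ be the envelope. Then $\Phi d^{-1/2}$ is integrable by H\"older's inequality. With $T=n^{1/(3q)}$, the second part of Proposition~\ref{prop:couple} gives
\[
\sqrt n\,E\int\Phi\,|\hat g_n-\tilde g_n|\le CTn^{-1/6}\log^2n+Cn^{1/6}T^{1-q}\|\Phi\|_q^q+C\int_{\Phi>T}\Phi d^{-1/2}.
\]
All three terms tend to zero since $q>2$, so \eqref{transfer} holds. As $E\int\Phi|\tilde g_n|<\infty$, Lemma~\ref{lem:sub} and the sufficiency in Lemma~\ref{lem:flat} extend to the span of $\F$ by truncation. Because $\Phi d^{-1/2}$ is integrable, $\F$ is again totally bounded in $L^1(d(t)^{-1/2}dt)$. The proofs of a) and of sufficiency in Theorem~\ref{thm:char} now apply unchanged.
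\end{proof}

Let $\mathcal D_j$ be the set of half-open dyadic intervals of length $2^{-j}$. Suppose $\|f\|_{C^s}\le1$ with $0<s<1$. Approximating $f$ on each dyadic interval by its value at the left end and telescoping gives, for every finite signed measure $\nu$,
\begin{equation}\label{chain}
|\nu f|\le\sum_{j=0}^J2^{-js}\sum_{I\in\mathcal D_j}|\nu(I)|+2^{-Js}\|\nu\|_{TV}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:trade} and of \eqref{biasrate}]
Let $p_0\in\mathcal P^\beta$ with $1<\beta\le2$ and put $\gamma=\beta-1$. Let $h^*$ be an extension of $h$ to $\mathbb R$ whose derivative is $\gamma$-H\"older and lies between two negative constants. We take $\kappa=1$, so $\ell=n^{-1/3}$. Integrating Lemma~\ref{lem:bias}c) with $d=\min(t,1-t)$ gives
\begin{equation}\label{global}
\int_0^1|\mu_n-\mu_n^*|\le Cn^{-2/3}.
\end{equation}
Together with \eqref{holderbias} and Proposition~\ref{prop:couple} this proves \eqref{biasrate}. It also shows that (iii) is equivalent to $\sqrt n\sup_\F|\int_0^1\varphi\mu_n^*|\to0$.

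a) Decreasing $s$ if necessary, we may assume $1/2<s+\gamma<1$. Since $Q$ is Lipschitz, the functions $\varphi$ are bounded in $C^s([0,1])$. By \eqref{chain} with $2^{-J}\asymp\ell$ and \eqref{holderbias},
\[
\Big|\int_0^1\varphi\mu_n^*\Big|\le C\ell^2\sum_{j\le J}2^{j(1-s-\gamma)}+C\ell^{s+1+\gamma}\le Cn^{-(\beta+s)/3}=o(n^{-1/2}).
\]
Theorem~\ref{thm:char} gives the claim.

b) It suffices to treat $s=3/2-\beta$. Let $\lambda_j=2^{-j^2}$ for $j\ge1$ and
\[
h^*(t)=-t+c_0\sum_j\lambda_j^\beta\sin(t/\lambda_j),
\]
where $c_0>0$ satisfies $c_0\sum_j\lambda_j^\gamma\le1/2$. By lacunarity $h^{*\prime}$ is $\gamma$-H\"older, and $1/2\le-h^{*\prime}\le3/2$. The quantile function $Q(t)=\int_0^te^{-h^*}$ defines a density $p_0\in\mathcal P^\beta$ with $h=h^*$ on $(0,1)$.

Let $m$ be a large integer and $n_j=(m/\lambda_j)^3$, so that $\ell=\lambda_j/m$ for $n=n_j$. We insert the series into Lemma~\ref{lem:bias}b). The terms with $i<j$ contribute at most $C\ell^2\sum_{i<j}\lambda_i^{\beta-2}$, and those with $i>j$ at most $2\sum_{i>j}\lambda_i^\beta$. Both bounds are $o(\lambda_j^\beta)$. For the remaining term,
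\[
\Delta_{u,v}\sin(\cdot/\lambda_j)(t)=-\frac{uv}{2\lambda_j^2}\Big(\sin(t/\lambda_j)+O\Big(\frac{u+v}{\lambda_j}\Big)\Big).
\]
By Lemma~\ref{lem:bias}a) we obtain, uniformly in $t$ and with $c,C$ independent of $m$,
\[
-\sin(t/\lambda_j)\,\mu_{n_j}^*(t)\ge\lambda_j^\beta\big(cm^{-2}\sin^2(t/\lambda_j)-Cm^{-3}-o(1)\big).
\]
Fix $m$ large enough. Then $|\int_0^1\sin(t/\lambda_j)\mu_{n_j}^*(t)\,dt|\ge c'\lambda_j^\beta$ for some $c'>0$ and all large $j$.

Let $\varphi(t)=\sum_i\varepsilon_i\lambda_i^s\sin(t/\lambda_i)$, which lies in $C^s$ for any signs $\varepsilon_i$. Choose the signs inductively, so that the integral of the $j$th term against $\mu_{n_j}^*$ has the same sign as that of the sum of the earlier terms. By \eqref{holderbias} the later terms contribute $o(\lambda_j^{s+\beta})$. Hence for large $j$
\[
\Big|\int_0^1\varphi\mu_{n_j}^*\Big|\ge\tfrac12c'\lambda_j^{3/2}\ge\tfrac12c'n_j^{-1/2}.
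\]
So (iii) fails for $f=\varphi\circ F_0\in C^s([0,\infty))$, and by Theorem~\ref{thm:char} so does \eqref{uclt}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:holder}]
a) Assume the three conditions, and without loss of generality $s<1$. Since $p_0$ is non-increasing,
\[
\sum_{I\in\mathcal D_j}\sqrt{P_0(I)}\le1+2^{j/2}\int\sqrt{p_0},\qquad\text{so}\qquad\sum_j2^{-js}\sum_{I\in\mathcal D_j}\sqrt{P_0(I)}<\infty .
\]
By Lemma~\ref{lem:est}a), $\sqrt nE|(\hat P_n-P_n)(I)|\le9\sqrt{P_0(I)}$. The left side tends to zero by Lemma~\ref{lem:est}c), because $\hat F_n\ge F_n$ and $EF_n=F_0$. So \eqref{chain} with $J\to\infty$ and dominated convergence give $E\|\hat P_n-P_n\|_\F=o(n^{-1/2})$. The same summable bound approximates $\sqrt n(P_n-P_0)$, uniformly over $\F$ and in $n$, by linear combinations of its values on finitely many intervals. Thus $\F$ is Donsker and \eqref{uclt} follows.

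Conversely, \eqref{uclt} implies $E\|G_{P_0}\|_\F<\infty$. Let $\psi\ne0$ be smooth and supported in $(0,1)$. All finite sums $\sum_k\pm\psi(\cdot-k)$ lie in a fixed multiple of $\F$. Hence $\sum_kE|G_{P_0}(\psi(\cdot-k))|<\infty$, which forces $\sum_{k\ge1}\sqrt{p_0(k)}<\infty$ and so $\int\sqrt{p_0}<\infty$.

If $s\le1/2$, all finite sums $\sum_{j,k}\pm2^{-j/2}\psi(2^j\cdot-k)$ also lie in a fixed multiple of $\F$. For each large $j$, at least $c2^j$ of the functions $\psi(2^j\cdot-k)$ have standard deviation at least $c2^{-j/2}$. This would give $E\|G_{P_0}\|_\F=\infty$.

Finally, suppose there is a flat interval. Take a smooth non-constant $f\in\F$ with $f'\le0$ supported in it. Then $\sqrt n(\hat P_n-P_0)f=\int\sqrt n(\hat F_n-F_0)|f'|$. By Lemma~\ref{lem:est} these variables have bounded second moments and their means tend to a positive limit. This contradicts \eqref{uclt}.

b) Let $K=\|p_0\|_\infty$. For $p_0(\alpha-)<y<K$ let $x_y=\sup\{x:p_0(x)>y\}$ and $a=F_0(x_y)$. Almost surely no observation falls on a jump of $p_0$, and partial integration gives
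\[
\|\hat P_n-P_n\|_{\mathcal B}\le\int_{S_0}(\hat F_n-F_n)\,d(-p_0)=\int_{p_0(\alpha-)}^K(\hat F_n-F_n)(x_y)\,dy .
\]
Put $\eta=n^{-1/3}$ and $\pi(y)=P_0(|p_0-y|\le\eta K)$, so that $\int\pi(y)\,dy\le2\eta K$. Where $|p_0-y|>\eta K$ we have $|p_0-y|\ge\eta p_0$. Hence
\[
F_0(x)-F_0(x_y)-y(x-x_y)\le\eta\pi(y)-\eta|F_0(x)-a| .
\]
Since $\hat F_n(x_y)\le\sup_x[F_n(x)-y(x-x_y)]$, it follows that
\[
(\hat F_n-F_n)(x_y)\le\eta\pi(y)+\sup_t\big[|D_n(t)-D_n(a)|-\eta|t-a|\big].
\]
The supremum over $t\ge a$ is at most $\int_a^1(R_a^+-\eta)_+$. For $z\le1/(n\eta^2)$ bound $R_a^+(a+z)$ by \eqref{doob}. For larger $z$, Doob's inequality with fourth moments gives $E(R_a^+(a+z)-\eta)_+\le C\eta^{-3}(nz)^{-2}$. So the integral has mean at most $C/(n\eta)$, and $t\le a$ is symmetric. Integrating over $y$ gives the bound $2K\eta^2+CK/(n\eta)\le CKn^{-2/3}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
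a) Choose $r<\theta<1$ and $\theta<a<(1+\theta)/2$, and let $1-F_0(x)=(\log(e+x))^{-\theta}$. Then $P_0|\log p_0|^r<\infty$. Condition (S) holds because
\[
-\theta h'(t)=(1-t)^{-1-1/\theta}+(1+\theta)(1-t)^{-1}.
\]
The intervals $I_k=(2^k,2^{k+1}]$ satisfy $P_0(I_k)\asymp k^{-1-\theta}$. For $K=2,4,8,\dots$ let $\F_K$ consist of the indicators of unions of at most $K^a$ of the $I_k$ with $K\le k<2K$. Put $\F=\bigcup_K\F_K$.

The classes $\F_K$ are finite, and $E\|G_{P_0}\|_{\F_K}\le CK^{a-(1+\theta)/2}\sqrt{\log K}$ is summable over these $K$. So $\F$ is pregaussian. Condition (ii) is void. By Lemma~\ref{lem:est}, $\sqrt n\|E\hat P_n-P_0\|_{\F_K}$ is at most $CK^{a-(1+\theta)/2}$ and tends to zero for each fixed $K$. This gives (iii).

Now take $n=\lceil K^{a+\theta}\rceil$, so that $nP_0(I_k)\asymp K^{a-1}\to0$ for $K\le k\le2K$. The number of $k\in[K,2K)$ for which $I_{k+1}$ contains an observation has mean of order $K^a$. Its variance is at most its mean, since the events are negatively correlated. For each such $k$, \eqref{minmax} gives $\hat p_n\ge1/(n2^{k+2})$ on $I_k$, so $\hat P_n(I_k)\ge1/(4n)$. With probability tending to one,
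\[
\sqrt n\,\|\hat P_n-P_0\|_\F\ge cK^a/\sqrt n\asymp K^{(a-\theta)/2}\to\infty .
\]
The same count for $P_n$ shows that $\F$ is not Donsker.

b) Let $w(y)=y^{-3/2}|\log y|^{-3/4}\1\{y<1/2\}$ and $f(x)=\int_x^\infty w$. Then $f\in L^2(P_0)$ and $(\hat P_n-P_n)f=\int(\hat F_n-F_n)w$. By concavity $(\hat F_n-F_n)(y)\ge T_n(y)_+$, where $T_n(y)=F_n(2y)/2-F_n(y)$.

Uniformly in $n^{-3/4}\le y\le n^{-1/2}$, the variables $\sqrt{n/y}\,T_n(y)$ have bounded second moments and are asymptotically $N(0,p_0(0+)/2)$. Hence
\[
\sqrt n\int_{n^{-3/4}}^{n^{-1/2}}T_n(y)_+\,w(y)\,dy
\]
has mean and $\|\cdot\|_{2,P}$-norm both of exact order $(\log n)^{1/4}$. By the Paley--Zygmund inequality $\sqrt n(\hat P_n-P_n)f$ is not tight. Since $\sqrt n(P_n-P_0)f$ is tight, the claim follows.
\end{proof}

\end{document}
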